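\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cE}{\mathcal E}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fa}{\mathfrak a}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Eu}{Eu}

\begin{document}

\title[The Bruce-Roberts number for non-isolated singularities]{The Bruce-Roberts number of a function on a variety with non-isolated singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{non-isolated singularity, Bruce-Roberts number, logarithmic characteristic variety}
\subjclass[2020]{Primary 32S25; Secondary 58K40, 32S50}

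\begin{abstract}
The formula $\mu_{BR}(f,X)=\mu(f)+\mu(\phi,f)+\mu(X,0)-\tau(X,0)$ is known for isolated hypersurface singularities $X=\phi^{-1}(0)$ and has an analogue for isolated complete intersection singularities. We extend it to tame Cohen-Macaulay germs. These include all Cohen-Macaulay surfaces, all free divisors and all complete intersections with singular locus of dimension at most one. We also show that the logarithmic characteristic variety of a holonomic hypersurface is Cohen-Macaulay if the singular locus has dimension at most one. The bound is optimal in both results: we construct a holonomic hypersurface in $\C^4$ for which this variety is not Cohen-Macaulay and the Bruce-Roberts number is not a topological invariant. For two-dimensional singular locus we find the exact correction term and a necessary and sufficient condition for the Cohen-Macaulay property.
\end{abstract}

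\maketitle

\section{Introduction}

Let $f\colon(\C^n,0)\to(\C,0)$ be holomorphic. Differentiating $f$ along all vector fields produces the Jacobian ideal $Jf$, whose colength is the Milnor number $\mu(f)$. Given a reduced germ $(X,0)\subset(\C^n,0)$ with ideal $I_X$, Bruce and Roberts \cite{BR} used instead the module $\Theta_X$ of vector fields tangent to $X$, and defined
\[
\mu_{BR}(f,X)=\dim_\C\frac{\cO_n}{df(\Theta_X)},\qquad
\mu_{BR}^-(f,X)=\dim_\C\frac{\cO_n}{df(\Theta_X)+I_X}.
\]
In this introduction both numbers are assumed to be finite.

For an isolated hypersurface singularity $X=\phi^{-1}(0)$, Nu\~no-Ballesteros, Or\'efice-Okamoto, Lima-Pereira and Tomazella \cite{NOPT}, and independently Kourliouros \cite{Ko}, proved that
\begin{equation}\label{old}
\mu_{BR}(f,X)=\mu(f)+\mu(\phi,f)+\mu(X,0)-\tau(X,0).
\end{equation}
The weighted homogeneous case is in \cite{NOT}. The first group of authors then treated $\mu_{BR}^-$ in \cite{rel}, and showed in \cite{icis} that an isolated complete intersection singularity (ICIS) satisfies
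\begin{equation}\label{oldicis}
\mu^-_{BR}(f,X)=\mu(X\cap f^{-1}(0),0)+\mu(X,0)-\tau(X,0).
\end{equation}
They also computed $\mu_{BR}-\mu_{BR}^-$ in that case. A consequence of \eqref{old} is that the logarithmic characteristic variety $LC(X)$ is Cohen-Macaulay. Whether this persists for non-isolated singularities is posed as an open problem in \cite[Section 4]{rel}.

Here we drop the hypothesis that the singularity is isolated. Let $X$ have pure dimension $d$, let $F=X\cap B_\epsilon\cap f^{-1}(t)$, $0<|t|\ll\epsilon\ll1$, be the Milnor fibre of $f|_X$, and put $\mu(f|_X)=(-1)^d(1-\chi(F))$. We attach to $X$ a constructible function $\nu(X,\cdot)$, which is $0$ at smooth points and $\mu-\tau$ at an ICIS. Our main result is that
\begin{equation}\label{main}
\mu_{BR}(f,X)=\dim_\C\frac{I_X}{I_XJf}+\mu(f|_X)+\nu(X,0)-\int_F\nu(X,\cdot)\,d\chi
\end{equation}
whenever $X$ is Cohen-Macaulay and \emph{tame}. Tameness is a depth condition (Definition \ref{tame}). It is automatic for curves, Cohen-Macaulay surfaces, normal Gorenstein threefolds, free divisors, and complete intersections whose singular locus $\Sigma$ has dimension at most one.

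For a hypersurface the first term of \eqref{main} is $\mu(f)$, and we make the others explicit in Theorem \ref{explicit}. For instance, a tame hypersurface which is strongly Euler homogeneous outside the origin satisfies
\begin{equation}\label{seh}
\mu_{BR}(f,X)=\mu(f)+\mu(f|_X)+\dim_\C\frac{J\phi+\langle\phi\rangle}{J\phi},
\end{equation}
whatever the dimension of $\Sigma$. This is \eqref{old} when $\Sigma=\{0\}$. For an arbitrary reduced hypersurface, with no further hypothesis, we prove that
\[
\mu_{BR}(f,X)=\mu(f)+\mu_{BR}^-(f,X)\ \geq\ \mu(f)+\mu(f|_X).
\]

One would like \eqref{main} to hold for every hypersurface, and $LC(X)$ to be Cohen-Macaulay for every holonomic one. We prove both statements when $\dim\Sigma\le1$, and we show that both are false when $\dim\Sigma=2$. Our counterexample carries two topologically equivalent linear functions with different Bruce-Roberts numbers, so no other choice of $\nu$ can repair the formula. For complete intersections with $\dim\Sigma\le 2$, and so for all hypersurfaces in $\C^4$, we determine the missing term in \eqref{main} and the obstruction to the Cohen-Macaulay property. We do not have such a criterion for $\dim\Sigma\geq3$.

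Our main tool is a complex of polyvector fields. Versions of it are the approximation complexes of \cite{HSV} and the complex of Solomon and Terao \cite{ST}. The use of tameness to make such complexes acyclic comes from hyperplane arrangements, see \cite{AMMN}. Walther \cite{Wa} used it to prove that the Liouville ideal, a close relative of the ideal of $LC(X)$, is Cohen-Macaulay for tame, holonomic, strongly Euler homogeneous divisors. Logarithmic characteristic cycles of free divisors are studied in \cite{LZ}. For an arrangement and a homogeneous $f$ of degree at least two, Theorem \ref{split} and Corollary \ref{ineq} follow from recent results of Cai, Chen, Zeng and Zhang \cite{CCZZ}. They also use the spectral sequence \eqref{ss}, and they show that the inequality can be strict. Finally, $\nu$ is analogous to the generalized Milnor number defined in \cite{EGS} from the homological index of a $1$-form.

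\section{The Bruce-Roberts numbers}

Throughout, $(X,0)\subset(\C^n,0)$ is reduced of pure dimension $d$, with $1\le d<n$, and $f(0)=0$. We write $\cO_X=\cO_n/I_X$ and denote by $\fm$ the maximal ideal of $\cO_n$. The local flows of the elements of $\Theta_X$ preserve $X$. Their orbits are the \emph{logarithmic strata}, and $X$ is \emph{holonomic} if there are finitely many of them near $0$ (see \cite{BR}).

Put $\Lambda_p=\bigwedge^p\Theta_n$, where $\Theta_n$ is the module of all vector fields, and
\[
T_p=\Hom_{\cO_X}(\Omega^p_X,\cO_X)=\{\pi\in\Lambda_p\otimes\cO_X:\ \iota_{dg}\pi=0\text{ for all }g\in I_X\}.
\]
Thus $T_0=\cO_X$, $T_1=\Theta_X/I_X\Theta_n$ and $T_p=0$ for $p>d$. Contraction with a holomorphic $1$-form $\eta$ makes $T_\bullet$ a complex, whose homology we denote by $H_i(\eta)$. We have $H_0(\eta)=\cO_n/(\eta(\Theta_X)+I_X)$, and we call $\eta$ \emph{admissible} if this module has finite length. The identity
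\begin{equation}\label{hom}
\iota_\eta(\delta\wedge\pi)+\delta\wedge\iota_\eta\pi=\eta(\delta)\pi
\end{equation}
shows that $\eta(\Theta_X)$ annihilates every $H_i(\eta)$. So an admissible form has a finite index
\[
\ind(\eta)=\sum_i(-1)^i\dim_\C H_i(\eta).
\]

For a bounded complex $L_\bullet$ of $\cO_n$-modules there is a spectral sequence of local cohomology
\begin{equation}\label{ss}
E_1^{-p,q}=H^q_\fm(L_p)\ \Longrightarrow\ \mathbb H_\fm^{q-p}(L_\bullet).
\end{equation}
If the homology of $L_\bullet$ has finite length, the limit is $H_{p-q}(L_\bullet)$. If moreover $\depth L_p\geq p$ for all $p$, then $H_i(L_\bullet)=0$ for $i>0$. This is the acyclicity lemma of Peskine and Szpiro.

We first compare the two Bruce-Roberts numbers.

\begin{thm}\label{split}
If $X$ is Cohen-Macaulay and $\eta$ is admissible, then $\eta(\Theta_X)\cap I_X=I_X\,\eta(\Theta_n)$. Consequently, if $\mu_{BR}(f,X)<\infty$, then
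\[
\mu_{BR}(f,X)=\dim_\C\frac{I_X}{I_XJf}+\mu_{BR}^-(f,X).
\]
For any hypersurface this reads $\mu_{BR}(f,X)=\mu(f)+\mu^-_{BR}(f,X)$.
\end{thm}

\begin{proof}
The Koszul complex $L_\bullet=(\Lambda_\bullet\otimes\cO_X,\iota_\eta)$ has homology of finite length. The inclusion $T_\bullet\subset L_\bullet$ factors through the subcomplex $L_{\le d}$ of terms of degree at most $d$. Since $\depth\cO_X=d$, we have $H_\fm^{p-1}(L_p)=0$ for $p\le d$, so $\mathbb H^{-1}_\fm(L_{\le d})=0$ by \eqref{ss}. Hence the map
\[
H_1(T_\bullet)=\mathbb H_\fm^{-1}(T_\bullet)\longrightarrow\mathbb H_\fm^{-1}(L_\bullet)=H_1(L_\bullet)
\]
is zero.

Let $\delta\in\Theta_X$ with $\eta(\delta)\in I_X$. It defines a cycle in $T_1$, so $\delta=\iota_\eta\pi+\delta'$ with $\pi\in\Lambda_2$ and $\delta'\in I_X\Theta_n$. Therefore $\eta(\delta)=\eta(\delta')\in I_X\eta(\Theta_n)$. The other inclusion holds because $I_X\Theta_n\subset\Theta_X$. Finally, the kernel of $\cO_n/df(\Theta_X)\to H_0(df)$ is $I_X/(I_X\cap df(\Theta_X))$.
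\end{proof}

\begin{defi}\label{tame}
The germ $(X,0)$ is \emph{tame} if $\depth T_p\geq p$ for $0\le p\le d$.
\end{defi}

For a hypersurface with reduced equation $\phi$, let
\[
K_p=\{\pi\in\Lambda_p:\ \iota_{d\phi}\pi\in\phi\Lambda_{p-1}\}\cong\Omega^{n-p}(\log X).
\]
The exact sequences $0\to\phi\Lambda_p\to K_p\to T_p\to0$ show that $X$ is tame if and only if $\depth K_p\geq p$ for all $p$. This is the usual notion of a tame divisor. In particular, free divisors are tame.

We shall also use Barlet's modules of regular forms $\omega_X^q=\Hom(\Omega_X^{d-q},\omega_X)$, where $\omega_X$ is the dualizing module \cite{Ba}. If $X$ is Gorenstein, a generator of $\omega_X$ gives isomorphisms
\begin{equation}\label{barlet}
T_p\cong\omega_X^{d-p},
\end{equation}
which turn $\iota_\eta$ into $\pm\eta\wedge$.

\begin{lem}\label{depth}
If $X$ is Cohen-Macaulay, then $\depth T_p\geq\min(2,d)$. If $X$ is a complete intersection and $\dim\Sigma\le s$, with $s\geq0$, then $\depth T_p\geq p$ for $p\geq s+2$.

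In particular, curves, Cohen-Macaulay surfaces, normal Gorenstein threefolds and complete intersections with $\dim\Sigma\le1$ are tame.
\end{lem}

\begin{proof}
The first claim holds because $T_p$ is the kernel of a map of free $\cO_X$-modules.

For the second, let $q=d-p\le d-s-2$. The presentation $\cO_X^{n-d}\to\cO_X^n\to\Omega_X^1\to0$ gives a complex
\[
0\to S^q\cO_X^{n-d}\to S^{q-1}\cO_X^{n-d}\otimes\cO_X^n\to\dots\to\textstyle\bigwedge^q\cO_X^n\to\Omega_X^q\to0.
\]
It is exact outside $\Sigma$, and hence exact, since $\Sigma$ has codimension at least $q$ in $X$ (compare \cite[Lemma 1.8]{Gr}). Thus $\depth\Omega^q_X\geq d-q=p$, and $\Omega_X^q$ has depth at least $2$ at every prime of $\Sigma$. The same is true of $\omega^q_X$ at these primes, so the natural map $\Omega_X^q\to\omega_X^q\cong T_p$ is an isomorphism.

For a normal Gorenstein threefold it remains to note that $T_3\cong\omega_X^0=\cO_X$.
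\end{proof}

\begin{lem}\label{homology}
Let $\eta$ be admissible.
\begin{enumerate}
\item If $X$ is tame, then $H_i(\eta)=0$ for $i>0$.
\item Let $X$ be a complete intersection with $\dim\Sigma\le2$. Then $M=H^2_\fm(T_3)$ has finite length and $X$ is tame at all points $x\neq0$ near $0$. Moreover, $H_i(\eta)=0$ for $i>1$, and
\[
H_1(\eta)\cong\ker\big(\iota_\eta\colon M\to H^2_\fm(T_2)\big).
\]
\end{enumerate}
\end{lem}

\begin{proof}
Part (1) is the acyclicity lemma. In (2) we may assume $d\geq3$. By Lemma \ref{depth}, $M$ is the only term $H^q_\fm(T_p)$ with $q<p$ which can be non-zero, and all terms with $q\le1$ vanish. Now \eqref{ss} gives the homology.

At a prime $\mathfrak p\ne\fm$ of $\cO_n$, the module $T_3$ has projective dimension at most $\max(\operatorname{ht}\mathfrak p-2,n-d)\le n-3$. Hence $X$ is tame outside $0$, and the Matlis dual $\operatorname{Ext}^{n-2}_{\cO_n}(T_3,\cO_n)$ of $M$ has finite length.
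\end{proof}

\section{The difference between the Milnor and Tjurina numbers}

In this section we construct the function $\nu$ which takes the place of $\mu-\tau$.

Let $(x,\xi)$ be coordinates on $T^*\C^n$. The \emph{logarithmic characteristic variety} $LC(X)$ is the complex subspace defined by the functions $\xi(\delta(x))$, $\delta\in\Theta_X$. Adding $I_X$ to these equations defines $LC(X)^-$. Let $C_\bullet$ be the pull-back of the sheaves $T_\bullet$ to $T^*\C^n$, with differential the contraction with $\sum\xi_idx_i$. Then $H_0(C_\bullet)=\cO_{LC(X)^-}$, and by \eqref{hom} all the homology is supported on $LC(X)^-$.

Let $X_r$ be the set of points of $X$ where the values of $\Theta_X$ span a space of dimension $r$. Over $X_r$, the set $LC(X)^-$ is a vector bundle of rank $n-r$. The flows of $\Theta_X$ preserve $X_r$, so $\Theta_X$ is tangent to it. It follows that every irreducible component of $LC(X)^-$ has dimension at least $n$. Those of dimension $n$ are the conormal spaces $Y_\alpha$ of subvarieties $Z_\alpha\subset X$ preserved by these flows. If $X$ is holonomic there are no other components.

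\begin{defi}
Let $c_\alpha$ be the alternating sum of the generic lengths of the $H_i(C_\bullet)$ along $Y_\alpha$. We put
\[
\nu(X,x)=\sum_\alpha(-1)^{\dim Z_\alpha}c_\alpha\Eu(Z_\alpha,x)-(-1)^d,
\]
where $\Eu(Z_\alpha,\cdot)$ is the local Euler obstruction, extended by zero outside $Z_\alpha$.
\end{defi}

This is a constructible function on $X$, and its value at $x$ depends only on the germ $(X,x)\subset(\C^n,x)$. At a smooth point $C_\bullet$ is the Koszul resolution of the conormal bundle, so $\nu=0$. On passing to $X\times\C$, the complex $C_\bullet$ is tensored with the Koszul complex of the new cotangent coordinate. The $c_\alpha$ do not change, and so
\begin{equation}\label{prod}
\nu(X\times\C,(x,t))=-\nu(X,x).
\end{equation}
As usual, $\int_F\nu\,d\chi$ stands for $\sum_kk\,\chi(\{x\in F:\nu(X,x)=k\})$.

\begin{thm}\label{index}
If $\mu_{BR}^-(f,X)<\infty$, then
\[
\ind(df)=\mu(f|_X)+\nu(X,0)-\int_F\nu\,d\chi .
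\]
\end{thm}

\begin{proof}
Let $\eta=\sum\eta_idx_i$ be admissible, and work in the local ring of $T^*\C^n$ at $(0,\eta(0))$. The graph of $\eta$ is defined by $g_i=\xi_i-\eta_i(x)$ and meets $LC(X)^-$ at most in this point. The sequence $g$ is regular on each $C_p$, and $C_\bullet/gC_\bullet=(T_\bullet,\iota_\eta)$. Hence there is a spectral sequence of Koszul homology
\begin{equation}\label{kos}
E^2_{ij}=H_i(g;H_j(C_\bullet))\ \Longrightarrow\ H_{i+j}(\eta).
\end{equation}
Only components of $LC(X)^-$ of dimension $n$ can pass through the point. By Serre's theorem, the Euler characteristic of Koszul homology is the multiplicity \cite[Chapter V]{Se}. By additivity of the multiplicity,
\begin{equation}\label{inter}
\ind(\eta)=\sum_\alpha c_\alpha\,(Y_\alpha\cdot\operatorname{graph}\eta)_{(0,\eta(0))}.
\end{equation}

Now take $\eta=df$. The flows of $\Theta_X$ preserve $Z_\alpha$, and hence its canonical Whitney stratification. So $f$ is a submersion on each of its strata outside $0$. In this situation \cite[Theorem 3.1]{BMPS} and \cite[Proposition 2.3]{STV} state that
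\[
(-1)^{\dim Z_\alpha}\Big(\Eu(Z_\alpha,0)-\int_F\Eu(Z_\alpha,\cdot)\,d\chi\Big)
\]
is the number of critical points of a Morsification of $f$ on the regular part of $Z_\alpha$. That number is the intersection number in \eqref{inter}; if $Z_\alpha=\{0\}$, both expressions equal $1$. Summing over $\alpha$ gives the formula.
\end{proof}

\begin{cor}\label{mutau}
If $(X,0)$ is an ICIS, then $\nu(X,0)=\mu(X,0)-\tau(X,0)$.
\end{cor}

\begin{proof}
Take a generic linear $f$. The fibre $F$ is smooth and $X$ is tame, so $\mu^-_{BR}(f,X)=\mu(f|_X)+\nu(X,0)$. Compare this with \eqref{oldicis}.
\end{proof}

\section{Main result and applications}

\begin{thm}\label{mainthm}
Let $X$ be tame and $\mu_{BR}^-(f,X)<\infty$. Then
\[
\mu^-_{BR}(f,X)=\mu(f|_X)+\nu(X,0)-\int_F\nu\,d\chi .
\]
If moreover $X$ is Cohen-Macaulay and $\mu_{BR}(f,X)<\infty$, then \eqref{main} holds.

For a complete intersection with $\dim\Sigma\le2$, tame or not, both formulas hold after adding
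$\dim_\C\ker\big(\iota_{df}\colon H^2_\fm(T_3)\to H^2_\fm(T_2)\big)$ to the right-hand side.
\end{thm}

\begin{proof}
Combine Theorems \ref{split} and \ref{index} with Lemma \ref{homology}.
\end{proof}

For an irreducible curve germ $C$, let $\ord_C$ be the order of a meromorphic function on its normalization. Suppose that $X$ is a complete intersection with $\dim\Sigma\le1$ and that $\mu_{BR}(f,X)<\infty$. Near $x\in\Sigma\smallsetminus\{0\}$ there is a vector field $\delta$ tangent to $X$ with $df(\delta)=1$. Its flow exhibits $(X,x)$ as the product of $\C$ and the fibre of $f|_X$, which is an ICIS. So each branch $\Sigma_j$ of $\Sigma$ has a transversal Milnor number $\mu_j$ and a transversal Tjurina number $\tau_j$, and $d_j=\ord_{\Sigma_j}f$ is finite. It also follows that $X$ is holonomic and that $X\cap f^{-1}(0)$ is an ICIS.

\begin{cor}\label{dimone}
If $X$ is a complete intersection with $\dim\Sigma\le1$ and $\mu_{BR}(f,X)<\infty$, then
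\[
\mu_{BR}(f,X)=\dim_\C\frac{I_X}{I_XJf}+\mu(X\cap f^{-1}(0),0)+\nu(X,0)-\sum_j\tau_jd_j .
\]
\end{cor}

\begin{proof}
The fibre $F$ is a deformation of $X\cap f^{-1}(0)$ with $d_j$ singular points on $\Sigma_j$. Smoothing them gives
\begin{equation}\label{fibre}
\mu(f|_X)=\mu(X\cap f^{-1}(0),0)-\sum_j\mu_jd_j.
\end{equation}
By \eqref{prod} and Corollary \ref{mutau}, $\int_F\nu\,d\chi=-\sum_j(\mu_j-\tau_j)d_j$.
\end{proof}

The next corollary extends the topological invariance proved in \cite{NOPT}.

\begin{cor}\label{top}
Let $X$ be a tame hypersurface, and let $f$ and $g$ have finite Bruce-Roberts numbers. If $g=f\circ\psi$ for a homeomorphism germ $\psi$ of $(\C^n,0)$ preserving each logarithmic stratum, then $\mu_{BR}(f,X)=\mu_{BR}(g,X)$.
\end{cor}

\begin{proof}
Since $\nu$ is constant on the logarithmic strata, it is an integral combination of characteristic functions of closed analytic sets $W$ preserved by $\psi$. The cohomology of the Milnor fibre of $f|_W$ is a stalk of the complex of nearby cycles, whose definition is purely topological. The same holds for $W=X$ and $W=\C^n$. So each term of \eqref{main} is the same for $f$ and $g$.
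\end{proof}

For hypersurfaces we can replace $\nu$ by quantities computed directly from an equation. In the rest of this section $X$ has reduced equation $\phi$ and $\mu_{BR}(f,X)<\infty$. Put
\[
\Theta_\phi=\{\delta\in\Theta_n:d\phi(\delta)=0\},\qquad A=\cO_n/df(\Theta_\phi),\qquad \fa=(J\phi:\phi),
\]
and let $P$ be the support of $A$. Note that $\fa=\{d\phi(\delta)/\phi:\delta\in\Theta_X\}$ and $V(\fa)\subset\Sigma$. Outside $V(\fa)$ there are local vector fields $\cE$ with $d\phi(\cE)=\phi$, and the restriction of $df(\cE)$ to $P$ does not depend on the choice of $\cE$. For a one-dimensional component $C$ of $P$, let $m_C$ be the generic length of $A$ along $C$.

\begin{lem}\label{order}
Let $B$ be a one-dimensional Cohen-Macaulay quotient of $A$ such that $B/\fa B$ has finite length. Then
\[
\dim_\C\frac{B}{df(\Theta_X)B}=\dim_\C\frac B{\fa B}+\sum_C l_C\ord_Cdf(\cE),
\]
where $C$ runs over the components of $B$ and $l_C$ is the generic length of $B$ along $C$. If $C\not\subset X$, then $\ord_Cdf(\cE)=\ord_Cf$.
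\end{lem}

\begin{proof}
Choose $a_0\in\fa$ regular on $B$ and $\delta_0$ with $d\phi(\delta_0)=a_0\phi$, and put $b_0=df(\delta_0)$. If $d\phi(\delta)=a\phi$, then $a_0\delta-a\delta_0\in\Theta_\phi$. Therefore $a_0\,df(\Theta_X)B=b_0\fa B$. The left side has finite colength, so $b_0$ is regular on $B$. Taking colengths,
\[
\dim_\C\frac{B}{df(\Theta_X)B}-\dim_\C\frac B{\fa B}=\dim_\C\frac B{b_0B}-\dim_\C\frac B{a_0B}=\sum_Cl_C\ord_C\frac{b_0}{a_0},
\]
and $b_0/a_0=df(\cE)$.

If $C\not\subset X$, then $df=df(\cE)\,d\phi/\phi$ along $C$. On the normalization of $C$ the form $d\phi/\phi$ has a simple pole, which gives the last claim.
\end{proof}

Outside $X$, the ideal $df(\Theta_\phi)$ is generated by the maximal minors of the Jacobian matrix of $(f,\phi)$. Thus the closure $\Gamma$ of $P\smallsetminus X$ is the relative polar curve. The following lemma is a form of L\^e's attaching formula.

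\begin{lem}\label{polar}
We have $\dim\Gamma\le1$ and $\sum_{C\subset\Gamma}m_C\ord_Cf=\mu(f)+\mu(f|_X)$.
\end{lem}

\begin{proof}
Outside $0$, the function $f$ is a submersion on the canonical Whitney strata of $X$. By \cite{BMM} these strata satisfy Thom's condition $a_\phi$: at a point of a stratum, every limit of the spaces $\ker d\phi$ contains the tangent space to the stratum. Hence $\Gamma\cap X\subset\{0\}$ and $\dim\Gamma\le1$. Also, $f$ does not vanish identically on a branch of $\Gamma$, since $\phi$ would then be constant on it.

Take a small closed ball $B_\epsilon$ whose boundary is transverse to the intersections of $f^{-1}(0)$ with all strata. By $a_\phi$ and compactness, for small $\rho$ the restriction of $(f,\phi)$ to $\partial B_\epsilon$ is a submersion wherever $|f|\le\rho$ and $0<|\phi|\le\rho$. Let $G=B_\epsilon\cap f^{-1}(t)$ with $0<|t|\ll\rho$.

The map $\phi$ from $G\cap\{0<|\phi|\le\rho\}$ to the punctured disc is proper. It is a fibration apart from the interior critical points $G\cap\Gamma$, whose Milnor numbers add up to $N=\sum_{C\subset\Gamma} m_C\ord_Cf$. So this part of $G$ has Euler characteristic $(-1)^{n-1}N$.

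By Ehresmann's theorem, $G\cap\{|\phi|\geq\rho\}$ is homeomorphic to the corresponding set for $t=0$. That set is a deformation retract of $(B_\epsilon\cap f^{-1}(0))\smallsetminus X$, whose Euler characteristic is zero because of the Milnor fibration of $\phi|_{f^{-1}(0)}$ over the circle. The set $G\cap\{|\phi|=\rho\}$ also fibres over a circle. Therefore
\[
(-1)^{n-1}N=\chi(G\smallsetminus X)=\chi(G)-\chi(F)=(-1)^{n-1}\big(\mu(f)+\mu(f|_X)\big).\qedhere
\]
\end{proof}

\begin{cor}\label{ineq}
For every reduced hypersurface, $\mu_{BR}(f,X)\geq\mu(f)+\mu(f|_X)$.
\end{cor}

\begin{proof}
Let $B$ be the quotient of $A$ by the elements killed by a power of $\phi$. It is zero or Cohen-Macaulay of dimension one, with support $\Gamma$. Apply Lemmas \ref{order} and \ref{polar}.
\end{proof}

We say that the equation $\phi$ is \emph{adapted} to $f$ if $V(\fa)\subset\{0\}$ and $\dim P\le1$. Recall that $X$ is \emph{strongly Euler homogeneous} at $x\in X$ if $d\phi(\cE)=\phi$ for a germ of vector field $\cE$ which vanishes at $x$. This does not depend on the equation, and it holds at smooth points.

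\begin{lem}\label{adapted}
A point $x\in X\smallsetminus\{0\}$ where $X$ is strongly Euler homogeneous lies neither in $V(\fa)$ nor in $P$. If $X$ is holonomic, then $e^\ell\phi$ is adapted to $f$ for almost all linear forms $\ell$.
\end{lem}

\begin{proof}
Clearly $x\notin V(\fa)$. Choose $\delta$ with $d\phi(\delta)=a\phi$ and $df(\delta)(x)\neq0$. The field $\delta-a\cE$ kills $\phi$ and has the same value at $x$ as $\delta$, so $x\notin P$.

Let $S$ be the open logarithmic stratum, or a stratum along which $X$ is not strongly Euler homogeneous. For $x\in S$ and $\delta$ tangent to $X$, the value of $d\phi(\delta)/\phi$ at $x$ depends only on $\delta(x)$. This defines a holomorphic $1$-form $\theta$ on $S$. Its zero set is $V(\fa)\cap S$, and $\theta\in\C\,df|_S$ at the points of $P\cap S\smallsetminus\{0\}$.

Replacing $\phi$ by $e^\ell\phi$ changes $\theta$ into $\theta+d\ell|_S$. The pairs $(x,\ell)$, with $x\in S\smallsetminus\{0\}$, for which this form vanishes at $x$ form a manifold of dimension $n$. Those for which it lies in $\C\,df|_S$ form a manifold of dimension $n+1$. Apply Sard's theorem to the projections to $\ell$, for each of the finitely many $S$.
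\end{proof}

\begin{thm}\label{explicit}
Let $X$ be a tame hypersurface, let $\mu_{BR}(f,X)<\infty$ and let $\phi$ be an equation adapted to $f$. Then
\[
\mu_{BR}(f,X)=\mu(f)+\mu(f|_X)+\dim_\C\frac{J\phi+\langle\phi\rangle}{J\phi}+\sum_{C\subset X}m_C\ord_Cdf(\cE),
\]
where the sum is over the branches of $P$ contained in $X$. If $X$ is strongly Euler homogeneous outside $0$, then every reduced equation is adapted and \eqref{seh} holds.
\end{thm}

\begin{proof}
Let $N_p$ be the kernel of $\iota_{d\phi}$ on $\Lambda_p$, so that $N_0=\cO_n$, $N_1=\Theta_\phi$ and $N_n=0$. The operator $\phi^{-1}\iota_{d\phi}$ makes $K_\bullet$ a complex with cycles $N_\bullet$. By \eqref{hom} its homology is killed by $\fa$, so it has finite length. As $X$ is tame, the acyclicity lemma gives exact sequences
\[
0\to N_{p+1}\to K_{p+1}\to N_p\to0,\qquad p\geq1.
\]
For $p=1$ we get $\phi\Theta_\phi=\iota_{d\phi}K_2\subset J\phi\,\Theta_n$. Hence $df(\Theta_\phi)\subset\fa$ and
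\[
A/\fa A=\cO_n/\fa\cong(J\phi+\langle\phi\rangle)/J\phi .
\]

By descending induction, the same sequences give $\depth N_p\geq p+1$. Consider now the complex $(N_\bullet,\iota_{df})$, which has $H_0=A$. Choose $0\neq g\in\fm$ such that $A/gA$ has finite length. By \eqref{hom}, the complex $N_\bullet/gN_\bullet$ has homology of finite length, and $\depth N_p/gN_p\geq p$. So $H_1(N_\bullet/gN_\bullet)=0$, and the long exact sequence shows that $g$ is regular on $A$.

Thus $A$ is zero or Cohen-Macaulay of dimension one. The formula follows from Lemma \ref{order}, with $B=A$, and Lemma \ref{polar}; if $A=0$, both sides vanish. The last claim follows from Lemma \ref{adapted}, which gives $V(\fa)\subset\{0\}$ and $P\cap X\subset\{0\}$.
\end{proof}

If $\dim\Sigma\le1$, then $\dim P\le1$ because $P\subset\Gamma\cup\Sigma$ outside $0$. In this case $\phi$ is adapted as soon as $\phi\in J\phi$ outside the origin.

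\begin{cor}
Let $X$ be any reduced hypersurface with $\dim\Sigma\le1$, let $\mu_{BR}(f,X)<\infty$, and choose the equation so that $\phi\in J\phi$ outside $0$. Then
\[
\mu_{BR}(f,X)=\mu(f)+\mu(\phi,f)+\dim_\C\frac{J\phi+\langle\phi\rangle}{J\phi}-\sum_j\big(\tau_jd_j+(\mu_j-\tau_j)(1-e_j)\big).
\]
Here $e_j$, which is needed only when $\mu_j>\tau_j$, is the order of the meromorphic vector field $\cE$ on the normalization of $\Sigma_j$. If $\phi$ is weighted homogeneous with positive weights, then
\[
\mu_{BR}(f,X)=\mu(f)+\mu(\phi,f)-\sum_j\tau_jd_j.
\]
\end{cor}

\begin{proof}
Such an equation exists by Lemma \ref{adapted}, and $X$ is tame by Lemma \ref{depth}. At a general point of $\Sigma_j$ take coordinates $(t,y)$ in which $f=t$ and $\phi=u(t,y)\phi_0(y)$, with $u$ a unit. Let $J_y\phi$ be generated by the derivatives with respect to $y$. Then $df(\Theta_\phi)=(J_y\phi:\partial\phi/\partial t)$, so $A$ is locally isomorphic to $J\phi/J_y\phi$. The generic colength of $J_y\phi$ is $\mu_j$, and that of $J\phi=\langle\phi_0\rangle+J\phi_0$ is $\tau_j$.

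So $A$ has generic length $\mu_j-\tau_j$ along $\Sigma_j$. When this is positive, $\ord_{\Sigma_j}df(\cE)=d_j-1+e_j$. Now use Theorem \ref{explicit} and \eqref{fibre}. In the weighted homogeneous case, take for $\cE$ the normalized Euler field, which has $e_j=1$.
\end{proof}

For example, $\phi=xyz$ and $f=x+y+z$ give $\mu_{BR}(f,X)=0+4-3=1$, in agreement with $df(\Theta_X)=\langle x,y,z\rangle$.

\section{The logarithmic characteristic variety}

In this section $X$ is holonomic, so $LC(X)$ and $LC(X)^-$ have pure dimension $n$. Given $(0,p)\in T^*\C^n$, the graph of a general $1$-form $\eta$ with affine coefficients and $\eta(0)=p$ meets $LC(X)$ near $(0,p)$ at most in that point. We first obtain a positive answer to the problem of \cite{rel}.

\begin{thm}\label{cm}
If $X$ is holonomic and tame, then $LC(X)^-$ is Cohen-Macaulay. If moreover $X$ is a hypersurface, then so is $LC(X)$. In particular, $LC(X)$ is Cohen-Macaulay for every holonomic hypersurface with $\dim\Sigma\le1$, and so for every holonomic surface in $\C^3$.
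\end{thm}

\begin{proof}
Take $\eta$ as above. The edge map of \eqref{kos} is a surjection $H_1(\eta)\to H_1(g;\cO_{LC(X)^-})$, and $H_1(\eta)=0$ by Lemma \ref{homology}. So the system of parameters $g$ is a regular sequence on $\cO_{LC(X)^-}$ at $(0,p)$. For a hypersurface, repeat the argument with $K_\bullet$ in place of $T_\bullet$, noting that $K_0=\cO_n$ and $K_1=\Theta_X$.
\end{proof}

\begin{thm}\label{crit}
Let $X$ be a holonomic complete intersection with $\dim\Sigma\le2$. Then $LC(X)^-$ is Cohen-Macaulay if and only if the maps
\[
\iota_{dx_i}\colon H^2_\fm(T_3)\to H^2_\fm(T_2),\qquad i=1,\dots,n,
\]
are all zero. For a hypersurface, the same criterion applies to $LC(X)$.
\end{thm}

\begin{proof}
Let $\eta$ be admissible, with $(0,\eta(0))\in LC(X)^-$. The space $LC(X)^-$ is Cohen-Macaulay at this point if and only if the finite map germ $g\colon LC(X)^-\to\C^n$ is flat. This means that $\dim_\C H_0(\eta)$ is conserved when $\eta$ is deformed to $\eta+c$, for small constant forms $c$, and we sum over the points near $0$.

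The index is conserved, by \eqref{inter}. So, by Lemma \ref{homology}(2), the condition is that the dimension of the kernel of $\iota_{\eta+c}$ on $M=H^2_\fm(T_3)$ is independent of $c$. This holds if all the $\iota_{dx_i}$ vanish on $M$.

Conversely, choose $k\geq1$ with $\fm^kM=0$ and let $\eta=\sum a_{ij}x_j^k\,dx_i$, with general $a_{ij}\in\C$. This form is admissible, since $n$ general linear combinations of the $\xi_i$ and the $x_j^k$ form a system of parameters of $LC(X)$ at $(0,0)$. It acts as zero on $M$. If $LC(X)^-$ is Cohen-Macaulay, then so does every small $c$.

For a hypersurface, take $\eta$ with $\eta(\Theta_X)$ of finite colength. By Theorem \ref{split},
\[
\dim_\C\cO_n/\eta(\Theta_X)=\dim_\C\cO_n/\eta(\Theta_n)+\dim_\C H_0(\eta).
\]
The first summand is always conserved. Hence $LC(X)$ is Cohen-Macaulay if and only if $LC(X)^-$ is.
\end{proof}

Finally, we show that the obstruction does occur. Thus the bound $\dim\Sigma\le1$ cannot be improved, and tameness cannot be omitted from \eqref{main}, \eqref{seh}, Corollary \ref{top} or Theorem \ref{cm}.

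\begin{thm}
There is a reduced homogeneous hypersurface $X\subset\C^4$ of degree $8$, holonomic and everywhere strongly Euler homogeneous, with the following properties. Put $f_s=x_1+s(x_2+x_3+x_4)$, and let $s>0$ be small.
\begin{enumerate}
\item $\mu_{BR}(f_s,X)+2\le\mu_{BR}(f_0,X)<\infty$.
\item $f_0=f_s\circ\psi$ for a homeomorphism $\psi$ of $(\C^4,0)$ preserving every logarithmic stratum.
\item $LC(X)$ is not Cohen-Macaulay.
\end{enumerate}
\end{thm}

\begin{proof}
\emph{Construction.} Let $\Phi(a_1,a_2;b_1,b_2)$ be the equation of a smooth curve $E\subset\PP^1\times\PP^1$ of bidegree $(2,2)$, and let $V=\Phi^{-1}(0)\subset\C^4$. It is singular along the planes $a=0$ and $b=0$. The discriminant of $\Phi$ with respect to either pair of variables has four simple zeros. Completing the square, we see that $V\smallsetminus\{0\}$ has local equations
\begin{equation}\label{models}
u,\qquad u^2-v^2,\qquad u^2-wv^2,
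\end{equation}
where $u,v,w$ are part of a coordinate system. We stratify it by these three types.

Choose general linear coordinates $y_1,\dots,y_4$, so that all coordinate subspaces are transverse to these strata. Let $\kappa\colon\C^4\to\C^4$ be given by $y_i=x_i^2$, and put $X=\kappa^{-1}(V)$. The image of $d\kappa_x$ is a coordinate subspace through $\kappa(x)$, so $\kappa$ is transverse to the strata. Hence $X\smallsetminus\{0\}$ also has the local equations \eqref{models}. For these equations the tangent vector fields span the tangent spaces of the strata. So $X$ is reduced, holonomic and strongly Euler homogeneous, with $\dim\Sigma=2$.

The function $x_1$ is a submersion on every stratum outside $0$. Where $x_1\ne0$, the Euler field shows this. Where $x_1=0$, the vector $\partial/\partial x_1$ lies in $\ker d\kappa$, so it is tangent to the stratum. By homogeneity and compactness of the sphere, $0$ is the only zero of $df_s(\Theta_X)$ for all small $s$. Hence $\mu_{BR}(f_s,X)$ is finite, and $\ind(df_s)$ is constant by \eqref{inter}. By Theorem \ref{split} and Lemma \ref{homology},
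\begin{equation}\label{jump}
\mu_{BR}(f_s,X)=\ind(df_0)+\dim_\C\ker(\iota_{df_s}|_M),\qquad M=H^2_\fm(T_3).
\end{equation}

\emph{Cohomology of the normalization.} Local cohomology is unchanged by completion, so we may compute with algebraic sheaves. The projective surface of $V$ is normalized by the ruled surface $S=\PP(L_1\oplus L_2)$ over the elliptic curve $E$. Here $L_1,L_2$ are the line bundles of degree $2$ given by the two projections, and the hyperplane bundle $\cO_S(1)$ has direct image $L_1\oplus L_2$ on $E$. The normalization $\widetilde V$ of $V\smallsetminus\{0\}$ is the associated $\C^*$-bundle over $S$. Thus
\[
H^1(\widetilde V,\cO)=\bigoplus_{m\in\mathbb Z}H^1(S,\cO_S(m))=\C\gamma,\qquad\deg\gamma=0.
\]
Indeed, the terms with $m<0$ vanish by Kodaira's theorem, and for $m\geq0$ the term is $H^1(E,S^m(L_1\oplus L_2))$.

The sheaf $\Omega^1_S(1)$ is an extension of $\Omega^1_{S/E}(1)$, which has degree $-1$ on the fibres, by $\cO_S(1)$. So $H^1(S,\Omega^1_S(1))=0$. The part of degree $1$ of $H^1(\widetilde V,\Omega^1)$ lies in an exact sequence between $H^1(S,\Omega_S^1(1))$ and $H^1(S,\cO_S(1))$, so it vanishes too. In particular,
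\begin{equation}\label{vanish}
\gamma\,dy_1=0\quad\text{in }H^1(\widetilde V,\Omega^1).
\end{equation}

By transversality, the pull-back $\widetilde X$ of $\widetilde V$ by $\kappa$ is smooth, and $\sigma\colon\widetilde X\to X\smallsetminus\{0\}$ is the normalization. The trace map gives inclusions $\sigma_*\Omega^q_{\widetilde X}\subset\omega_X^q$. For $q=0$ this is an equality on $X\smallsetminus\{0\}$: it is one at smooth points and at normal crossings, and both sheaves satisfy Serre's condition $S_2$. By \eqref{barlet} and flat base change,
\[
M=H^1(\widetilde X,\cO)=\C\gamma\otimes_{\C[y]}\C[x]\cong\frac{\C[x_1,\dots,x_4]}{\langle x_1^2,\dots,x_4^2\rangle},
\]
with generator $\kappa^*\gamma$. Moreover, $\iota_{df_s}|_M$ factors, up to sign, through the map $H^1(\widetilde X,\cO)\to H^1(\widetilde X,\Omega^1)$ of multiplication by $df_s$.

\emph{Proof of (1) and (3).} For $h\in\C[x]$, \eqref{vanish} gives
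\[
(hx_1\,\kappa^*\gamma)\,dx_1=\tfrac12\,h\,\kappa^*(\gamma\,dy_1)=0 .
\]
So the kernel of $\iota_{df_0}$ contains $x_1M$, which has dimension $8$.

On the other hand, $T_4=0$, so \eqref{hom} for the Euler field $\delta$ gives $\delta\wedge\iota_{df_s}\pi=f_s\pi$ on $T_3$. Thus the kernel of $\iota_{df_s}$ on $M$ is killed by $f_s$. Now $M$ is the cohomology ring of $(\PP^1)^4$, with graded pieces of dimensions $1,4,6,4,1$. For $s>0$ the class $f_s$ is K\"ahler, and by the hard Lefschetz theorem its annihilator has dimension $6$. So (1) follows from \eqref{jump}. In particular $\iota_{df_s}$ is not zero on $M$, and (3) follows from Theorem \ref{crit}.

\emph{Proof of (2).} Let $\delta_1,\dots,\delta_r$ be homogeneous generators of $\Theta_X$. At the points of the unit sphere put
\[
v_s=-\frac{\partial f_s}{\partial s}\,\frac{\sum_i\overline{df_s(\delta_i)}\,\delta_i}{\sum_i|df_s(\delta_i)|^2},
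\]
and extend it by $v_s(\lambda x)=\lambda v_s(x)$ for real $\lambda\geq0$. This time-dependent vector field is Lipschitz. Outside $0$ it is a combination of the $\delta_i$ with smooth coefficients, and it satisfies $df_s(v_s)=-\partial f_s/\partial s$. Its flow $\psi_s$ therefore preserves the logarithmic strata, and $f_s\circ\psi_s=f_0$.
\end{proof}

\end{document}
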